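# A SHORT PROOF OF THE EXPONENTIAL LAW FOR APPROXIMATE PATTERN MATCHING IN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of the exponential approximation, due to Chazottes, Redig and Verbitskiy, for the approximate hitting-time of a good pattern in a mixing Gibbs random field on $\mathbb Z^d$. The proof needs no rate-distortion theory and no Gibbsian estimate. It covers every good pattern at every distortion level.

## 1. Introduction

Lossy compression schemes based on pattern matching search a database for an approximate copy of a block of data. Their performance depends on how far the search has to go; see [6] for a survey. For images, the database is naturally modeled by a random field, and the quantity of interest is the volume of the first cube that contains a given pattern up to a fraction $\varepsilon$ of errors.

Chazottes, Redig and Verbitskiy [5, Theorem 2.6] showed that this volume, suitably normalized, is nearly exponential. The error in the tail probability at $t$ is at most $Ce^{-ct}e^{-Kn^d}$ for a pattern of size $n$. Their field is Gibbsian and nonuniformly exponentially $\varphi$-mixing, and their pattern is "good," which means that two approximate copies cannot lie within distance $\alpha n$ of each other. Their proof imports the iteration lemma, the parameter lemma and the concluding argument of the exact-matching paper [2]. It adds an estimate for overlapping copies, based on Gibbsian decoupling and on a theorem of Chi about the rate distortion function (see [5, Proposition 2.5]).

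We prove the theorem directly from the definitions, using three observations.

First, overlapping copies need no probabilistic estimate. Copies of a good pattern are $\alpha n$-separated, so in *every* configuration at most $\lceil4/\alpha\rceil^d$ of them lie within distance $2n$ of a given site. This count replaces the rate-distortion argument.

Second, goodness forces a match to be exponentially unlikely. A good pattern cannot match a constant configuration, and this puts the mean fraction of errors a fixed amount above $\varepsilon$.

Third, the factors $e^{-ct}$ and $e^{-Kn^d}$ can be obtained in two separate bounds, which are multiplied at the end. When the window is cut into blocks and corridors, all the corridors can therefore be discarded by a single unconditional union bound.

The general scheme, in which the window is cut into blocks and the parameter is bounded below by a second moment, comes from Galves and Schmitt [7], Abadi [1] and, for random fields, [2]. Abadi and Saussol [3] gave a short block argument for strongly mixing processes ($d=1$) that includes approximate matching. Like them, we read off the parameter from one block with its gap removed. Their error bound does not decay in $t$, and their parameter need not stay away from zero. The only outside result used below is the Azuma–Hoeffding inequality [4, 8].

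*Outline of the paper.* Section 2 contains the definitions, two lemmas and the theorem. Section 3 records a consequence for waiting-times. All proofs are in Section 4.

## 2. Setting and main result

Let $\Omega=\{0,1\}^{\mathbb Z^d}$ and $C_n=[0,n]^d\cap\mathbb Z^d$, $n\ge1$. Distances are taken in the norm $|x|=\max_i|x_i|$, and $\mathcal F_V$ is the $\sigma$-field of the spins in $V$. Fix $\varepsilon\in[0,1)$ and $\alpha\in(0,1)$. For a pattern $A_n:C_n\to\{0,1\}$ and $x\in\mathbb Z^d$, the event of a *match at $x$* is

$$
E_x=\Big\{\sigma\in\Omega:\ \sum_{y\in C_n}|\sigma_{x+y}-A_n(y)|\le\varepsilon|C_n|\Big\}.
$$

We also write $[A_n]^\varepsilon$ for $E_0$. The next three notions are those of [5].

**DEFINITION 2.1.** The *approximate hitting-time* is

$$
\mathbf T_{[A_n]^\varepsilon}(\sigma)=\min\{|C_k|:\ \sigma\in E_x\text{ for some }x\text{ with }C_n+x\subseteq C_k\},
$$

with $\min\varnothing=\infty$.

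**DEFINITION 2.2.** A probability measure $\mathbb P$ on $\Omega$ is *nonuniformly exponentially $\varphi$-mixing* if there is a function $\varphi(m)=c_1e^{-c_2m}$, with $c_1,c_2>0$, such that

$$
|\mathbb P(F\mid F')-\mathbb P(F)|\le|V|\,\varphi(m) \tag{2.1}
$$

whenever $V,V'$ are finite sets at distance at least $m>0$, $F\in\mathcal F_V$, $F'\in\mathcal F_{V'}$ and $\mathbb P(F')>0$.

**DEFINITION 2.3.** The pattern $A_n$ is *$(\varepsilon,\alpha)$-good* if $E_0\cap E_x=\varnothing$ for $0<|x|\le\alpha n$. These patterns form the set $\mathcal G_n(\varepsilon,\alpha)$.

From now on, $\mathbb P$ is stationary, satisfies (2.1), and gives positive probability to every cylinder. The first lemma says that matches of a good pattern are rare, and the second that they do not cluster much.

**LEMMA 2.4.** *There are $D,\kappa>0$, depending only on $\mathbb P$ and $\varepsilon$, such that for all $n\ge1/\alpha$ and $A_n\in\mathcal G_n(\varepsilon,\alpha)$,*

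$$
\mathbb P([A_n]^\varepsilon)\le De^{-\kappa n^d}.
$$

**LEMMA 2.5.** *There is $M<\infty$, depending only on $\mathbb P$ and $\alpha$, with the following property. If $A_n\in\mathcal G_n(\varepsilon,\alpha)$, $p=\mathbb P([A_n]^\varepsilon)$ and $V\subset\mathbb Z^d$ is finite and nonempty, then*

$$
\mathbb P\Big(\bigcup_{x\in V}E_x\Big)\ge\frac{p|V|}{M+p|V|}.
$$

Here is the main result.

**THEOREM 2.6.** *Let $\mathbb P$ be a stationary, nonuniformly exponentially $\varphi$-mixing measure that is positive on cylinders. Let $\varepsilon\in[0,1)$ and $\alpha\in(0,1)$. There are $\Lambda_1,C,K\in(0,\infty)$ such that, for every $n\ge1$ and every $A_n\in\mathcal G_n(\varepsilon,\alpha)$, some $\Lambda=\Lambda(A_n)\in[\Lambda_1,1]$ satisfies*

$$
\left|\mathbb P\left(\mathbf T_{[A_n]^\varepsilon}>\frac{t}{\Lambda\,\mathbb P([A_n]^\varepsilon)}\right)-e^{-t}\right|\le Ce^{-t/8}e^{-Kn^d}\qquad\text{for all }t>0. \tag{2.2}
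$$

The stationary Gibbs measures of [5] are positive on cylinders, so this contains the main theorem of that paper, with $c=1/8$ and $\Lambda_2=1$. There, the pattern must also be typical for a second measure $\mathbb Q$, and $\varepsilon/\alpha$ must lie in an interval where the rate distortion function is positive. Neither condition is needed here.

## 3. Approximate waiting-times

For $\omega,\sigma\in\Omega$, put $\mathbf W_n^\varepsilon(\omega,\sigma)=\mathbf T_{[\omega_{C_n}]^\varepsilon}(\sigma)$. Since (2.2) holds for all good patterns, the strong approximation of [5, Proposition 3.1] (see also [6]) can be stated for an individual configuration $\omega$.

**COROLLARY 3.1.** *In the setting of Theorem 2.6, suppose that $\omega_{C_n}\in\mathcal G_n(\varepsilon,\alpha)$ for all large $n$, and let $\gamma>1/\Lambda_1$. Then, for $\mathbb P$-almost every $\sigma$ and all large $n$,*

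$$
n^{-\gamma}\le\mathbf W_n^\varepsilon(\omega,\sigma)\,\mathbb P([\omega_{C_n}]^\varepsilon)\le\gamma\log n.
$$

## 4. Proofs

We abbreviate $N=|C_n|$, $p=\mathbb P(E_0)$ and $\mathbf T=\mathbf T_{[A_n]^\varepsilon}$.

### 4.1. Proof of Lemma 2.4

Let $N_0$ and $N_1$ be the numbers of zeros and ones in $A_n$. A constant configuration in $E_0$ would belong to every $E_x$, which goodness forbids because $\alpha n\ge1$. Hence $N_0,N_1>\varepsilon N$. In particular, there is nothing to prove unless $\varepsilon<1/2$. Put $X_y=|\sigma_y-A_n(y)|$ and $\delta=(1-2\varepsilon)\min_b\mathbb P(\sigma_0=b)>0$. Then

$$
\sum_{y\in C_n}\mathbb EX_y-\varepsilon N=\mathbb P(\sigma_0=1)(N_0-\varepsilon N)+\mathbb P(\sigma_0=0)(N_1-\varepsilon N)\ge\delta N. \tag{4.1}
$$

Choose an integer $m\ge1$ with $\varphi(m)\le\delta/2$. As is customary for weakly dependent sums [8], split $C_n$ into its residue classes modulo $m\mathbb Z^d$. Order each class, and let $\widehat X_y$ be the conditional expectation of $X_y$ given the spins that precede $y$ in its class. By (2.1), $\widehat X_y\ge\mathbb EX_y-\delta/2$. So (4.1) gives $\sum_y(\widehat X_y-X_y)\ge\delta N/2$ on $E_0$, and some class contributes at least $r=\delta N/(2m^d)$ to this sum.

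The contribution of a class is a sum of at most $N$ martingale differences, each of absolute value at most $1$. The Azuma–Hoeffding inequality states that such a sum is at least $r$ with probability at most $e^{-r^2/(2N)}$. Therefore

$$
p\le m^d\exp\big(-\delta^2N/(8m^{2d})\big).\qquad\square
$$

### 4.2. Proof of Lemma 2.5

Fix $x$. The set $\{y:|y-x|\le2n\}$ is covered by $\lceil4/\alpha\rceil^d$ real cubes of side $\alpha n$. By goodness, each of them contains at most one site with a match. Thus

$$
\sum_{y:\,|y-x|\le2n}\mathbb P(E_y\mid E_x)\le\lceil4/\alpha\rceil^d.
$$

If $r=|y-x|>2n$, then $C_n+x$ and $C_n+y$ are at distance at least $r/2$, and $N\le r^d$. Hence (2.1) gives $\mathbb P(E_y\mid E_x)\le p+r^d\varphi(r/2)$. Set

$$
M=\lceil4/\alpha\rceil^d+\sum_{z\ne0}|z|^d\varphi(|z|/2)<\infty.
$$

The count $Z=\sum_{x\in V}\mathbf 1_{E_x}$ then has $\mathbb EZ=p|V|$ and $\mathbb EZ^2\le p|V|(M+p|V|)$. The lemma follows from the Cauchy–Schwarz bound $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. $\square$

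### 4.3. Proof of Theorem 2.6

*Blocks.* Take integers $\ell\ge1$ and $g\ge n$, to be chosen below independently of $t$, and define

$$
L=\ell+2g,\qquad a=\mathbb P\Big(\bigcup_{x\in[0,\ell)^d}E_x\Big),\qquad\eta=L^d\varphi(g),\qquad\Lambda=\frac a{pL^d}.
$$

Since $p\le a\le p\ell^d$, we have $0<\Lambda\le1$. Given $t>0$, put

$$
v=(t/a)^{1/d},\qquad k=\lfloor v\rfloor,\qquad s=ak^d.
$$

The probability in (2.2) is $G=\mathbb P(\mathbf T>(vL)^d)$, and

$$
0\le t-s\le a\,d\,v^{d-1}=d\,a^{1/d}\,t^{1-1/d}. \tag{4.2}
$$

Let $q$ be the probability that there is no match at any site of the $k^d$ blocks $Lj+[0,\ell)^d$, $j\in\{0,\dots,k-1\}^d$. The matches in block $j$ depend only on the spins in $Lj+[0,L-g)^d$, and these cubes are at mutual distance at least $g$. Conditioning each block on the absence of matches in the preceding ones, we get from (2.1)

$$
(1-a-\eta)^{k^d}\le q\le(1-a+\eta)^{k^d}, \tag{4.3}
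$$

where the lower bound requires $a+\eta<1$.

The event $\{\mathbf T>(vL)^d\}$ says that there is no match at any $x$ with $C_n+x\subseteq[0,\lfloor vL\rfloor)^d$. There are at most $(vL)^d$ such sites, and they include the $(k\ell)^d$ sites of the blocks. A union bound over the others gives

$$
0\le q-G\le p\big((vL)^d-(k\ell)^d\big)=\frac{t-s(\ell/L)^d}{\Lambda}. \tag{4.4}
$$

*Large patterns.* Choose $g=\lfloor p^{-1/(4d)}\rfloor$ and $\ell=g^2-2g$, so that $L=g^2$. By Lemma 2.4, $g$ grows at least exponentially in $n^d$, uniformly over good patterns. So there is $n_0\ge1/\alpha$ such that every good pattern with $n\ge n_0$ has

$$
g\ge\max(n,\,2d+4)\qquad\text{and}\qquad g^{2d}\varphi(g)\le(2g)^{-4d}/g.
$$

Let $n\ge n_0$. From $(2g)^{-4d}\le p\le g^{-4d}$ and $p\le a\le pL^d$, we obtain

$$
a\le g^{-2d},\qquad\eta\le a/g.
$$

As $p\ell^d\le1$ and $\ell\ge L/2$, Lemma 2.5 yields $\Lambda\ge\lambda:=2^{-d}/(M+1)$.

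By $1-y\le e^{-y}\le1-y+y^2/2$ for $y\ge0$, and since $2a\le1/g$,

$$
1-a+\eta\le e^{-a(1-1/g)},\qquad e^{-a(1+2/g)}\le1-a-2a/g+2a^2\le1-a-\eta.
$$

Thus (4.3) gives $|\log q+s|\le2s/g\le 2t/g$. By (4.2), $t-s\le d(1+t)/g$. Using also $(\ell/L)^d\ge1-2d/g$ in (4.4), we find

$$
|\log q+t|\le\frac{(d+2)(1+t)}g,\qquad0\le q-G\le\frac{3d(1+t)}{\lambda g}. \tag{4.5}
$$

We use (4.5) twice. The exponential function is $1$-Lipschitz on $(-\infty,0]$, so with $B=d+2+3d/\lambda$,

$$
|G-e^{-t}|\le B(1+t)/g.
$$

Also, $g\ge2d+4$ gives $G\le q\le e^{-t+(1+t)/2}\le2e^{-t/2}$, so

$$
|G-e^{-t}|\le2e^{-t/2}.
$$

Multiply these two bounds and take the square root. Since $1+t\le4e^{t/4}$ and $1/g\le2p^{1/(4d)}$, the result is

$$
|G-e^{-t}|\le4\sqrt B\;p^{1/(8d)}\,e^{-t/8}. \tag{4.6}
$$

By Lemma 2.4, this proves (2.2) for $n\ge n_0$, with $K=\kappa/(8d)$.

*Small patterns.* Only finitely many events $E_0$ arise for $n<n_0$. For each of them take $\ell=1$, so that $a=p>0$, and take $g\ge n$ so large that $\eta\le a/2$. By (4.3) and (4.2),

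$$
G\le q\le e^{-s/2}\le\exp\big(-t/2+d\,t^{1-1/d}/2\big).
$$

Hence $e^{t/8}|G-e^{-t}|$ is bounded in $t$, and (2.2) holds after enlarging $C$. Finally, let $\Lambda_1$ be the minimum of $\lambda$ and these finitely many positive values of $\Lambda$. $\square$

**REMARK 4.1.** The exponent $K$ does not depend on $\alpha$. For any $\varepsilon_1<1/2$, all constants can be chosen uniformly in $\varepsilon\in[0,\varepsilon_1]$, by using $\varepsilon_1$ in the definition of $\delta$.

**REMARK 4.2.** The proof applies to an alphabet of any finite size $S$, with $X_y=\mathbf 1\{\sigma_y\ne A_n(y)\}$. Only (4.1) changes. The Hamming distances from $A_n$ to the $S$ constant patterns all exceed $\varepsilon N$, and they add up to $(S-1)N$. Their average with weights $\mathbb P(\sigma_0=b)$ is $\sum_y\mathbb EX_y$. One may therefore take $\delta=(S-1-S\varepsilon)\min_b\mathbb P(\sigma_0=b)$.

### 4.4. Proof of Corollary 3.1

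Apply (2.2) with $t=\Lambda n^{-\gamma}$ and with $t=\Lambda\gamma\log n$. For large $n$, the probability that one of the two asserted inequalities fails is at most $n^{-\gamma}+n^{-\Lambda_1\gamma}+2Ce^{-Kn^d}$. This is summable because $\gamma\ge\Lambda_1\gamma>1$, and the Borel–Cantelli lemma applies. $\square$
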